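\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

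\begin{document}

\title{Optimal growth of Sobolev norms for unbounded perturbations of the Schr\"odinger equation on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time dependent perturbations of order $m<2$ of the Laplacian on a flat $d$-dimensional torus. If the perturbation is $C^r$ in time, $r>m-1$, the $H^\sigma$ norms of the solutions are $O(t^{\sigma/(r+1-m)+\eps})$, and the exponent is optimal. If it is analytic or Gevrey and $d\ge2$, they are bounded by an explicit power of $\log t$, which is optimal whenever $m\ge 7/(2d+2)$. For analytic electromagnetic potentials and $d\geq3$ the optimal rate is $(\log t)^{(2d-3/2)\sigma}$.
\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq}
\im\partial_t\psi=H(t)\psi\,,\qquad H(t)=-\Delta+V(t)\,,
\end{equation}
on an arbitrary flat torus $\T^d_\Gamma=\R^d/\Gamma$, with $V(t)$ a self-adjoint pseudo-differential operator of order $m<2$. Bambusi, Langella and Montalto \cite{BLM} proved that, if $V$ is $C^\infty$ in time, all Sobolev norms are $O(\langle t\rangle^\eps)$. They also suggested that logarithmic bounds should hold in the analytic and Gevrey cases. We sharpen their theorem in two ways. First, we find the optimal growth exponent when $V$ has only $r$ time derivatives; the result of \cite{BLM} is the limit $r\to\infty$. Second, we prove the logarithmic bound for all $m<2$, and we show that its exponent is attained in an explicit range of parameters.

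For bounded potentials the $\langle t\rangle^\eps$ estimate is due to Bourgain \cite{Bou1}, see also \cite{Del,BM}. The theorem of \cite{BLM} was extended to steep integrable quantum systems in \cite{BL}, again with $C^\infty$ dependence on time and the same rate. Logarithmic bounds on tori were obtained in \cite{Bou2,Wang,FZ}, and intermediate bounds for Denjoy--Carleman classes in \cite{WX}; these four papers concern bounded potentials.

As in \cite{BLM,BGMR}, the upper bounds come from a normal form followed by a study of the resonances. In the $C^r$ case the new ingredient is a convex function, close to $|\xi|^2$, which is constant along all resonant directions. It yields almost conserved frequency cutoffs which are pseudo-differential operators, so that their commutator with the rough part of $V$ gains almost one derivative.

In the Gevrey case we use local normal forms and an induction on the multiplicity of the resonances. The exponent has the following origin. Near a resonance of low order, a perturbation of size $|\xi|^m$ shifts the frequencies at second order. Since the shift depends on time, it can sweep across resonances of high order. We estimate this shift without loss, and then we use it to construct solutions which saturate the bound.

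Several ideas are borrowed from the classical Nekhoroshev theory. The resonant blocks defined through covolumes are those of P\"oschel \cite{Pos}. A preliminary normal form away from resonances of low order was used by Zhang and Zhang \cite{ZZ}. Grading a perturbation by its Fourier order goes back to Poincar\'e. For the classical particle in a time dependent field we refer to \cite{GZ,Bam}. On the quantum side, bounds which improve with the number of time derivatives were proved for operators with increasing gaps in \cite{Nen,BJ}, and general polynomial bounds in \cite{MR}. Examples of growth on the circle go back to \cite{Bou1,Bou2}. The building blocks of our examples (resonant pulses, adiabatic switching, moving harmonic traps) are standard.

\section{Main results}

Let $\Lambda$ be the lattice of the $k\in\R^d$ such that $e^{\im k\cdot x}$ is $\Gamma$-periodic, and let $e_k$ be the corresponding normalized plane wave. We identify $L^2$ with $\ell^2(\Lambda)$, write $1_X$ for the projection on the modes in $X$, and put $D=-\im\nabla$ and $\|\psi\|_\sigma=\|\langle D\rangle^\sigma\psi\|_{L^2}$. The Weyl operator of $a=\sum_{k\in\Lambda}a_k(t,\xi)e^{\im k\cdot x}$ is
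\begin{equation}\label{weyl}
\Op(a)e_\xi=\sum_{k}a_k(t,\xi+k/2)\,e_{\xi+k}\,.
\end{equation}
Throughout, $V=\Op(v)$ with $v$ real, and $\cU_H(t,s)$ is the propagator of $H$.

\begin{definition}
$S^m$ is the Fr\'echet space of the symbols with $|\partial_x^{\mu'}\partial_\xi^\mu a|\le C_{\mu,\mu'}\langle\xi\rangle^{m-|\mu|}$. For $r\ge0$, $C^r_b(\R;S^m)$ consists of the maps with $\lfloor r\rfloor$ bounded continuous derivatives, the last one being uniformly H\"older of exponent $r-\lfloor r\rfloor$.
\end{definition}

\begin{theorem}\label{th1}
Let $d\ge1$, $m<2$, $r\ge0$, and assume $\kappa:=r+1-m>0$.
\begin{enumerate}
\item[(i)] If $v\in C^r_b(\R;S^m)$, then \eqref{eq} is globally well posed in $H^\sigma$ for all $\sigma\ge0$, and for every $\eps>0$
\[
\|\cU_H(t,s)\psi\|_\sigma\le C_{\sigma,\eps}\langle t-s\rangle^{\sigma/\kappa+\eps}\|\psi\|_\sigma\qquad\forall t,s\in\R\,.
\]
\item[(ii)] For every $\kappa_1>\kappa$ there are $v\in C^r_b(\R;S^m)$ and a smooth solution such that $\|\psi(t)\|_\sigma\ge c_\sigma t^{\sigma/\kappa_1}$ for all $\sigma\geq0$ and $t\ge1$, with $c_\sigma>0$.
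\end{enumerate}
\end{theorem}

\begin{definition}
For $1\le\alpha\le\beta$ we write $v\in S^m_{\alpha,\beta}$ if there is $C$ such that, for all $j,\mu,\mu'$ and all $(t,x,\xi)$,
\[
|\partial_t^j\partial_x^{\mu'}\partial_\xi^\mu v|\le C^{1+j+|\mu|+|\mu'|}\,j!^\beta(\mu!\,\mu'!)^\alpha\langle\xi\rangle^{m-|\mu|}\,.
\]
The analytic case is $\alpha=\beta=1$.
\end{definition}

\begin{theorem}\label{th2}
Let $d\ge2$, $0\le m<2$, $1\le\alpha\le\beta$, and
\[
\gamma_*:=\max\Big\{\beta+(d-1)\alpha\,,\ \frac{4d-3}{4-2m}\,\alpha\Big\}\,,\qquad\gamma:=\max\{\gamma_*,(d+1)\alpha\}\,.
\]
\begin{enumerate}
\item[(i)] If $v\in S^m_{\alpha,\beta}$, then for all $\sigma\ge0$ and $t,s\in\R$
\[
\|\cU_H(t,s)\psi\|_\sigma\le C_\sigma\big(\|\psi\|_\sigma+[\log(2+|t-s|)]^{\gamma\sigma}\|\psi\|_0\big)\,.
\]
\item[(ii)] On every flat torus there are $v\in S^m_{\alpha,\beta}$ and a solution, starting from a plane wave, such that $\|\psi(t)\|_\sigma\ge c_\sigma(\log t)^{\gamma_*\sigma}$ for all $\sigma\ge0$ and $t\ge2$, with $c_\sigma>0$.
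\end{enumerate}
If $m\ge\frac7{2d+2}$ or $\beta\ge2\alpha$, then $\gamma=\gamma_*$, so that (i) is optimal.
\end{theorem}

The model case is
\begin{equation}\label{em}
H(t)=(-\im\nabla+\mathbf A(t,x))^2+\Phi(t,x)\,,
\end{equation}
for which $m=1$. Theorem \ref{th1} gives the bound $\langle t\rangle^{\sigma/r+\eps}$. For $m=1$ the example of Theorem \ref{th2}(ii) has the form \eqref{em}. Thus, for uniformly analytic $\mathbf A,\Phi$ and $d\ge3$, the optimal rate is $(\log t)^{(2d-3/2)\sigma}$.

\begin{remark}
When $m<\frac7{2d+2}$ and $\beta<2\alpha$ we do not determine the optimal logarithmic exponent. It lies in $[\gamma_*,(d+1)\alpha]$, an interval of length at most $\alpha$. We need $\gamma\ge(d+1)\alpha$ to make the smallest resonant block wider than a single jump between Fourier modes.
\end{remark}

Sections \ref{s.nf}--\ref{s.time} and the appendices prove the upper bounds, and Section \ref{s.low} the lower bounds.

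\section{Normal form}\label{s.nf}

\subsection{Symbols and resonant blocks}

The product $\Op(a)\Op(b)$ has symbol $(a\#b)_n=\sum_{k+l=n}a_k(\xi+l/2)b_l(\xi-k/2)$. The norm $|a|:=\sum_k\sup_{t,\xi}|a_k|$ is submultiplicative and bounds the operator norm. The symbol $\{a,b\}$ of $\im[\Op(a),\Op(b)]$ is given by
\begin{equation}\label{bracket}
\{a,b\}_n(\xi)=\im\sum_{k+l=n}\int_{-1/2}^{1/2}\frac{d}{du}\big[a_k(\xi+ul)\,b_l(\xi-uk)\big]du\,.
\end{equation}
For real $g$ and $G=\Op(g)$, the change of unknown $\psi\mapsto e^{\im G(t)}\psi$ conjugates $H$ to
\begin{equation}\label{conj}
e^{\im G}He^{-\im G}-\int_0^1e^{\im sG}\,\partial_tG\,e^{-\im sG}ds\,.
\end{equation}
We fix a cutoff $\chi_0(\xi)$ equal to $1$ for $\frac12\le|\xi|\le11$ and supported in $\frac14\le|\xi|\le12$.

Let $A\ge40$, $\rho_0>0$, and let $K$ be large. Denote by $\cF$ the family of the subspaces of $\R^d$ spanned by vectors of $\Lambda$ of length at most $K$; it contains $\{0\}$ and $\R^d$. For $F\in\cF$, let $\xi_F$ be the orthogonal projection of $\xi$ on $F$, and let $|F|$ be the covolume of $F\cap\Lambda$, with $|\{0\}|=1$. Put
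\[
\rho_F:=(AK)^{\dim F}\rho_0/|F|\,,
\]
\[
\cB_F:=\big\{\xi\in\R^d:\ |\xi_F|\le\rho_F\,,\ \ |k\cdot\xi|\ge\tfrac12AK\rho_F\ \text{ for all }k\in\Lambda\setminus F,\ |k|\le K\big\}\,.
\]

\begin{lemma}\label{geo}
(i) If $F'\subsetneq F$, then $\rho_{F'}\le\rho_F/A$. If $k\in F\cap\Lambda$ and $0<|k|\le K$, then $\rho_F\ge AK\rho_0/|k|$.

(ii) If $F$ minimizes $|\xi_F|^2-\rho_F^2$ over $\cF$, then $\xi\in\cB_F$.

(iii) If $\dist(\xi,\cB_F)\le9\rho_F$ and $|\xi_F|>\rho_F$, then $\xi\in\cB_{F'}$ for some $F'\subsetneq F$.
\end{lemma}
\begin{proof}
Let $k\in\Lambda\setminus F$, $|k|\le K$, $k^\perp=k-k_F$ and $F^+=F+\R k$. Since $|F^+|\le|F||k^\perp|$, we have $\rho_{F^+}\ge AK\rho_F/|k^\perp|\ge A\rho_F$. This gives (i).

In (ii), comparison with $\{0\}$ gives $|\xi_F|\le\rho_F$. Comparison with $F^+$ gives $|k^\perp\cdot\xi|\ge|k^\perp|(\rho_{F^+}-\rho_F)\geq(A-1)K\rho_F$. Hence $|k\cdot\xi|\ge(A-2)K\rho_F$.

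In (iii), let $F'$ be a minimizer among the elements of $\cF$ contained in $F$. As before $|\xi_{F'}|\le\rho_{F'}$, so $F'\ne F$, and the required inequality holds for $k\in F\setminus F'$. For $k\notin F$ we have $|k\cdot\xi|\ge(\frac A2-9)K\rho_F\ge\frac12AK\rho_{F'}$.
\end{proof}

\subsection{Finite regularity in time}

Let $\Pi_N$ be the projection on $N/2\le|\xi|\le4N$.

\begin{proposition}\label{inv}
Let $v\in C^r_b(\R;S^m)$, $0<\kappa'<\kappa$ and $p>0$. For large $N$ there are a function $0\le\chi_N\le1$, equal to $0$ for $|\xi|\le N$ and to $1$ for $|\xi|\ge2N$, and a smooth family of bounded self-adjoint operators $I_N(t)$, such that
\begin{align}
|\langle(I_N-\chi_N(D))\psi,\psi\rangle|&\le o(1)\,\|\Pi_N\psi\|_0^2\,,\label{inv1}\\
|\langle(\partial_tI_N+\im[H,I_N])\psi,\psi\rangle|&\le CN^{-\kappa'}\|\Pi_N\psi\|_0^2+CN^{-p}\|\psi\|_0^2\,.\label{inv2}
\end{align}
The estimates are uniform in $t$ and for $v$ in bounded sets.
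\end{proposition}
\begin{proof}
Take $A=40$, $K=N^\epsilon$ and $\rho=\rho_0=N^{1-(d+1)\epsilon}$. Choose $\epsilon>0$ so small that $K\le\rho$, $N^m\le\rho^2$ and $N^m\rho^{-r-1}\le N^{-\kappa'}$. Consider the convex function
\[
\Psi(\xi):=\max_{F\in\cF}\big(|\xi-\xi_F|^2+\rho_F^2\big)=|\xi|^2+o(N^2)\,.
\]
If $|k|\le K$ and $|k\cdot\xi|<20K\rho$, every maximizer $F$ contains $k$, by Lemma \ref{geo}(ii). So $k\cdot\nabla\Psi=0$ in this region. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Define $\chi_N$ by mollifying $\vartheta(\Psi/N^2)$ over balls of radius $\rho$. Then
\begin{equation}\label{flat}
\chi_N(\xi+k/2)=\chi_N(\xi-k/2)\qquad\text{if }|k|\le K,\ |k\cdot\xi|\le2K\rho\,.
\end{equation}

Write $a\in\cS(M)$ if $\sum_k\langle k\rangle^q\sup|\partial_t^j\partial_\xi^\mu a_k|\le C_{q,j,\mu}M\rho^{j-|\mu|}$ for all $q,j,\mu$, uniformly in $N$. Then $\chi_N\in\cS(1)$, and $\{\cS(M),\cS(M')\}\subset\cS(MM'/\rho)$ by \eqref{bracket}. Let $\varphi$ be an even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Split
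\[
\chi_0(\xi/N)v=v^{\rm lo}+v^{\rm hi}\,,\qquad v^{\rm lo}:=\varphi(D_t/\rho)\chi_0(\xi/N)v\in\cS(N^m)\,.
\]
The symbol $v^{\rm hi}$ satisfies the estimates of $\cS(N^m\rho^{-r})$ with $j=0$.

Put $\cD_wa=\partial_ta+2\xi\cdot\partial_xa+\{w,a\}$ and $\ad_g=\{g,\cdot\}$. As formal series in $g$,
\[
e^{\ad_g}\cD_w=\cD_{w'}e^{\ad_g}\,,\qquad w'=e^{\ad_g}w-\int_0^1e^{s\ad_g}\cD_0g\,ds\,.
\]
Suppose that $w=z+f$, where $z\in\cS(N^m)$ is supported on the pairs $(k,\xi)$ of \eqref{flat}, and $f\in\cS(M)$ with $M\le N^m$. Choose
\[
g=\sum_{0<|k|\le K}\frac{1-\varphi(k\cdot\xi/(K\rho))}{2\im k\cdot\xi}f_ke^{\im k\cdot x}\in\cS\Big(\frac M{K\rho}\Big)\,.
\]
Each application of $\ad_g$ gains a factor $MK^{-1}\rho^{-2}\le N^{-\epsilon}$. All symbols involved are constant for $|\xi|\ge CN$, so $\cD_0$ loses at most a factor $N$. Hence the series can be truncated with errors smaller than any given power of $N$. We get $w'=z'+f'$, with $z'$ of the same type as $z$ and $f'\in\cS(M/K)$.

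Start from $z=0$, $f=v^{\rm lo}$ and perform a large fixed number $n$ of steps. By \eqref{flat}, $\cD_z\chi_N=0$. So the truncated series $a=e^{-\ad_{g_1}}\cdots e^{-\ad_{g_n}}\chi_N$ satisfies $\cD_{v^{\rm lo}}a\in\cS(N^{-p})$. Moreover $a-\chi_N\in\cS(1/K)$ is supported in $|k|\le CK$, $N-CK\le|\xi|\le2N+CK$. This gives \eqref{inv1} for $I_N=\Op(a)$.

By \eqref{bracket}, $|\{v^{\rm hi},a\}|\le CN^m\rho^{-r-1}$. The modes $|k|\le K$ of $v^{\rm hi}$ contribute an operator localized by $\Pi_N$ on both sides, and the other modes contribute $O(N^{-\infty})$. Finally, the bracket of $(1-\chi_0(\xi/N))v$ with $a$ only involves values $v_k(t,\xi)$ with $|k|\ge c(N+|\xi|)$, so it is $O(N^{-\infty})$. This proves \eqref{inv2}.
\end{proof}

\subsection{Statement of the Gevrey normal forms}

Let $v\in S^m_{\alpha,\beta}$. We choose a large constant $A$, then a larger constant $A'$, and let the integer $L$ tend to infinity. Put
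\[
K=L^\alpha,\qquad W=A'L^{\gamma-(d-1)\alpha},\qquad\rho_0=W/K,\qquad N=\rho_{\R^d}=c_\Lambda A^dA'L^\gamma\,.
\]
The three terms defining $\gamma$, together with $m<2$, give for $A'$ large
\begin{equation}\label{param}
L^\beta\le W\,,\qquad N^m\le E:=W^2K^{-1/2}\,,\qquad4K\le\rho_0\,.
\end{equation}
We also put
\[
\nu=\tfrac{21}{20}\alpha\,,\qquad K_0=K^{1/20}\,,\qquad\rho_*=W/K_0\,,\qquad R_0=WK^{-1/3}=o(\rho_*)\,.
\]
Here, in Section \ref{s.conf} and in the appendices, the constants $c,C$ do not depend on $L$, $t$, $s$, or on the points and subspaces considered. They do not depend on $A,A'$ either, provided $L\ge L_0(A,A')$. All cutoffs in $\xi$ are Gevrey of index $\nu>1$. One of them is $\chi$, equal to $1$ on the ball $B(0,10)$ and supported in $B(0,20)$.

\begin{definition}
A quantity is \emph{negligible} if it is bounded by $C\langle t-s\rangle^Ce^{-cL}$. An operator $T$ has \emph{range $R$} if $\|1_XT1_Y\|$ is negligible whenever $\dist(X,Y)>R$. Two operators \emph{agree on $X$} if their matrix elements between points of $X$ coincide. We write $a\in\cG_\rho(M)$ if
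\[
|\partial_t^j\partial_\xi^\mu a_k|\le MC^{1+j+|\mu|}j!^\beta\mu!^\nu\rho^{-|\mu|}e^{-c|k|^{1/\alpha}}\qquad\forall j,\mu,k\,.
\]
\end{definition}

By Duhamel's formula, a negligible change of a Hamiltonian changes its propagator negligibly.

\begin{definition}
A Hamiltonian is \emph{standard at $(\xi_0,\rho)$} if it agrees on $B(\xi_0,10\rho)$ with an operator
\begin{equation}\label{std}
\widetilde H=\Op\big(\lambda(t)+2\xi_0\cdot\xi+h(t,\xi)+f(t,x,\xi)\big),\quad h\in\cG_\rho(\rho^2),\quad f\in\cG_\rho(K^{-1/4}\rho^2)\,,
\end{equation}
where $\lambda,h,f$ are real.
\end{definition}

Let $v^\flat=\chi_0(\xi/N)v\in\cG_N(E)$ and $H^\flat=-\Delta+\Op(v^\flat)$. If $\rho_*\le\rho\le N$, then $H^\flat$ is standard at $(\xi_0,\rho)$ for every $\xi_0$: take $h=\chi((\xi-\xi_0)/\rho)|\xi-\xi_0|^2$ and $f=v^\flat$. The first theorem gives access to smaller scales.

\begin{theorem}\label{nf1}
Let $|\xi_0|\le13N$ and $|k\cdot\xi_0|\ge AW/2$ for all $k\in\Lambda$ with $0<|k|\le K_0$. Put
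\[
H^0=\Op(h_0+v^\flat)\,,\qquad h_0=2\xi_0\cdot\xi-|\xi_0|^2+\chi\Big(\frac{\xi-\xi_0}{3\rho_*}\Big)|\xi-\xi_0|^2\,,
\]
so that $H^0$ agrees with $H^\flat$ on $B(\xi_0,30\rho_*)$. A unitary family of range $R_0$ conjugates $H^0$, up to a negligible operator, to some $H^1\in\Op(h_0+\cG_{\rho_*}(E))$. This $H^1$ is standard at $(\eta,\rho)$ whenever $\rho_0\le\rho\le\rho_*$ and $|\eta-\xi_0|+20\rho\le25\rho_*$.
\end{theorem}

\begin{theorem}\label{nf2}
Let $\widetilde H$ be as in \eqref{std}, with $\rho=\rho_F$ and $\dist(\xi_0,\cB_F)\le\rho$. If $A$ is large in terms of the constants in \eqref{std}, a unitary family of range $\rho/2$ conjugates $\widetilde H$, up to a negligible operator, to $\Op(z)$ with $z$ real and $z_k=0$ for $k\notin F$.
\end{theorem}

Both theorems are proved in Appendix \ref{a.nf}.

\section{Analysis of the normal form dynamics}\label{s.conf}

\begin{definition}
A point $\xi\in\Lambda$ is \emph{$R$-confined} for $H'$ if $\cU_{H'}(t,s)e_\xi$ is negligible outside $B(\xi,R)$.
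\end{definition}

In this section $H',H''$ are Hamiltonians whose off-diagonal entries are bounded by $L^Ce^{-c|\xi-\eta|^{1/\alpha}}$ when $\xi$ lies in the ball under consideration. This covers $H^\flat$, $H^0$, $H^1$, $\widetilde H$, and also $H$ inside $B(0,11N)$.

\begin{lemma}\label{cut}
Let $H'$ and $H''$ agree on $B=B(\xi,R+K)$. If $\psi=\cU_{H'}(t,s)e_\xi$ is negligible on the shell $R<|\eta-\xi|\le R+2K$, then $\xi$ is $R$-confined for $H''$.
\end{lemma}
\begin{proof}
One has $(\im\partial_t-H'')1_B\psi=1_BH'1_{B^c}\psi-1_{B^c}H''1_B\psi$. The matrix elements between points at distance larger than $K$ contribute negligibly, and the others only see $\psi$ on the shell. By Duhamel's formula, $\cU_{H''}(t,s)e_\xi-1_B\psi$ is negligible.
\end{proof}

\begin{lemma}\label{step}
Let $\rho=\rho_F$, $\xi_0\in\Lambda$, $\dist(\xi_0,\cB_F)\le\rho$, and let $H'$ be standard at $(\xi_0,\rho)$. Suppose that every lattice point $\eta\in B(\xi_0,7\rho)$ with $|\eta_F|\ge2\rho$ is $\rho$-confined for $H'$. Then $\xi_0$ is $6\rho$-confined for $H'$.
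\end{lemma}
\begin{proof}
Let $\widetilde H$ be as in \eqref{std} and $\psi=\cU_{\widetilde H}(t,s)e_{\xi_0}$. The flow of $\Op(z)$ in Theorem \ref{nf2} preserves the cosets of $F$. So $\psi$ is negligible outside the slab $\dist(\eta,\xi_0+F)\le\rho$.

Let $\eta$ be a point of the slab with $6\rho<|\eta-\xi_0|\le7\rho$. Then $|\eta_F|\ge5\rho-2\rho$, so $\eta$ is $\rho$-confined for $H'$, and for $\widetilde H$ by Lemma \ref{cut}. Therefore $\langle\psi,e_\eta\rangle=\langle e_{\xi_0},\cU_{\widetilde H}(s,t)e_\eta\rangle$ is negligible. There are at most $L^C$ such points and $2K\le\rho$, so Lemma \ref{cut} applies with $R=6\rho$.
\end{proof}

\begin{lemma}\label{fine}
Let $\xi_0\in\Lambda$ and $\rho\le\rho_*$. If every lattice point of $B(\xi_0,R_0)$ lies in a block $\cB_F$ with $\rho_F\le\rho$, then $\xi_0$ is $(6\rho+2R_0)$-confined for $H^\flat$.
\end{lemma}
\begin{proof}
If $|\xi_0|>13N$, then $\Op(v^\flat)e_{\xi_0}$ is negligible and the claim is clear. Otherwise let $\xi_0\in\cB_F$ with $\rho_F\le\rho_*$. By Lemma \ref{geo}(i), $F$ contains no lattice vector with $0<|k|\le K_0$. For such vectors we thus have $|k\cdot\xi_0|\ge AW/2$, and Theorem \ref{nf1} applies.

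We claim that a lattice point $\eta\in\cB_F$ with $\rho_F\le\rho_*$ and $|\eta-\xi_0|+20\rho_F\le25\rho_*$ is $6\rho_F$-confined for $H^1$. We use induction on $\dim F$. By Lemma \ref{geo}, a point $\eta'\in B(\eta,7\rho_F)$ with $|\eta'_F|\ge2\rho_F$ lies in some $\cB_{F'}$ with $F'\subsetneq F$ and $\rho_{F'}\le\rho_F/A$. (There is no such point if $F=\{0\}$.) By induction $\eta'$ is $\rho_F$-confined, and Lemma \ref{step} proves the claim.

Thus all lattice points of $B(\xi_0,R_0)$ are $6\rho$-confined for $H^1$. The conjugation has range $R_0$, so $\xi_0$ is $(6\rho+2R_0)$-confined for $H^0$, and for $H^\flat$ by Lemma \ref{cut}.
\end{proof}

\begin{proposition}\label{conf}
Every $\xi\in\Lambda$ with $2N\le|\xi|\le9N$ is $N$-confined for $H$.
\end{proposition}
\begin{proof}
We prove the following by induction on $\dim F$: if $\rho_F>\rho_*$, $\dist(\xi,\cB_F)\le8\rho_F$ and $|\xi_F|\ge2\rho_F$, then $\xi$ is $\rho_F$-confined for $H^\flat$.

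By Lemma \ref{geo}(iii), each point of $B(\xi,R_0)$ lies in a block $\cB_{F'}$ with $F'\subsetneq F$. If $\rho_{F'}\le\rho_*$ for all these blocks, Lemma \ref{fine} confines $\xi$ within $6\rho_F/A+2R_0\le\rho_F$. Otherwise $\dist(\xi,\cB_{F'})\le R_0\le\rho_{F'}$ for some $F'\subsetneq F$ with $\rho_{F'}>\rho_*$. The inductive hypothesis for $F'$ and Lemma \ref{step} then confine $\xi$ within $6\rho_{F'}\le\rho_F$.

Now take $F=\R^d$, for which $\cB_F=B(0,N)$. Since $H$ and $H^\flat$ agree on $B(\xi,N+K)$, Lemma \ref{cut} concludes the proof.
\end{proof}

\section{Time evolution of Sobolev norms}\label{s.time}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Assume first that $v$ is compactly supported in $\xi$. Then the propagator exists and preserves all the spaces $H^\sigma$. Let $2\sigma>\kappa'$ and $p>2\sigma$, and for a smooth solution put
\[
\cE(t)=\|\psi\|_0^2+\sum_{N=2^j\ge N_0}N^{2\sigma}\langle I_N(t)\psi(t),\psi(t)\rangle+N_0^{2\sigma}\|\psi\|_0^2\,.
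\]
For $N_0$ large, \eqref{inv1} gives $\cE\asymp\|\psi(t)\|_\sigma^2$. By \eqref{inv2} and interpolation,
\[
|\dot\cE|\le C\|\psi(t)\|^2_{\sigma-\kappa'/2}\le C\,\cE^{1-\kappa'/(2\sigma)}\|\psi\|_0^{\kappa'/\sigma}\,.
\]
Hence $\|\psi(t)\|_\sigma\le C\|\psi(s)\|_\sigma+C|t-s|^{\sigma/\kappa'}\|\psi\|_0$. Interpolation with $L^2$ gives the bound $C\langle t-s\rangle^{\sigma/\kappa'}$ on $H^\sigma$ for all $\sigma\ge0$, and $\kappa'<\kappa$ is arbitrary.

For general $v$, apply this to the truncations $\chi(\xi/n)v$. They are bounded in $C^r_b(\R;S^m)$, and their operators converge to $V$ in $\mathcal L(H^2,L^2)$, uniformly in $t$. The solutions with a given smooth datum are thus Cauchy in $L^2$ and bounded in every $H^\sigma$, locally uniformly in time. Their limits define a unitary propagator with the same bounds. Uniqueness follows by pairing with smooth solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
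For every large $\eta\in\Lambda$ there is an integer $L$ with $2N\le|\eta|\le9N$. Proposition \ref{conf} then gives
\[
\|1_{|\xi|<|\eta|/2}\,\cU_H(s,t)e_\eta\|_0\le C\langle t-s\rangle^Ce^{-c|\eta|^{1/\gamma}}\,.
\]
Let $P_j$ be the projection on $2^j\le|\eta|<2^{j+1}$. Taking adjoints and summing over $\eta$, we get
\[
\|P_j\cU_H(t,s)\psi\|_0\le\|1_{|\xi|\ge2^{j-1}}\psi\|_0+\min\big\{1,C\langle t-s\rangle^Ce^{-c2^{j/\gamma}}\big\}\|\psi\|_0\,.
\]
Multiply by $2^{j\sigma}$, with $\sigma>0$, and take the $\ell^2$ norm in $j\ge0$. The first term gives $C_\sigma\|\psi\|_\sigma$ and the second $C_\sigma[\log(2+|t-s|)]^{\gamma\sigma}\|\psi\|_0$.
\end{proof}

\section{Lower bounds}\label{s.low}

After a rotation and a rescaling of $x$ and $t$, $\Lambda$ has a basis $\bb_1=(1,0,\dots,0),\bb_2,\dots,\bb_d$ such that the last nonzero coordinate of $\bb_j$ is the $j$-th one, and is positive.

We shall build approximate solutions with normalized datum and Fourier support in $|\xi|\ge cN(t)$, whose error in the equation has norm at most $1/2$ in $L^1_tL^2_x$. By Duhamel's formula, the true solution with the same datum satisfies $\|\psi(t)\|_\sigma\ge c_\sigma N(t)^\sigma$. We fix a function $0\le\varphi\in C_c^\infty(0,1)$ with integral $1$. The next lemma follows by direct substitution.

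\begin{lemma}\label{pulse}
Let $\cK$ and $Y$ be self-adjoint, with $Y$ bounded, and let $\Pi$ be an orthogonal projection with $\cK\Pi=0$. Assume that $(1-\Pi)Y\Pi=\cK X$ with $X$ bounded. If $\psi_0=\Pi\psi_0$ and $\lambda(t)$ is real, then
\[
\psi=(1-\lambda(t)X)\exp\Big(-\im\Pi Y\Pi\int_0^t\lambda\Big)\psi_0
\]
solves $\im\dot\psi=(\cK+\lambda Y)\psi$ up to an error of norm at most $\|X\|(|\dot\lambda|+2\lambda^2\|Y\|)\|\psi_0\|$.
\end{lemma}

\subsection{Proof of Theorem \ref{th1}(ii)}

We may assume $\kappa_1\neq1$, and we work with functions of $x_1$. Our symbols will satisfy $|\partial_t^j\partial_x^{\mu'}\partial_\xi^\mu v|\le C_{j,\mu,\mu'}\langle\xi\rangle^{1-\kappa_1+j-|\mu|}$. Since $1-\kappa_1<m-r$, they belong to $C^r_b(\R;S^m)$ by interpolation.

\emph{Case $\kappa_1>1$.} To move $e_{n\bb_1}$ to $e_{(n+1)\bb_1}$, we use on $[0,T]$ the potential
\[
2\lambda(t)\cos(x_1-(2n+1)t)\,,\qquad\lambda=bT^{-1}\varphi(t/T)\,,\qquad T=n^{\kappa_1-1}\,,\qquad1\le b\le2\,.
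\]
In the frame moving with the wave the Hamiltonian is, up to a constant, $(D_1-n)(D_1-n-1)+2\lambda\cos x_1$. It commutes with the reflection $j\mapsto2n+1-j$ of the modes. In each parity sector its lowest eigenvalue is simple, with gap at least $1$. For $\lambda=0$ the eigenvectors are $\phi_\pm=(e_{n\bb_1}\pm e_{(n+1)\bb_1})/\sqrt2$.

We use the adiabatic theorem to all orders \cite{Nen2} in the following form. Let $H(s)$, $0\le s\le1$, be a fixed self-adjoint operator plus a smooth bounded self-adjoint family vanishing near $s=0,1$, and let it have a continuous, uniformly isolated simple eigenvalue. Then the flow of $H(t/T)$ on $[0,T]$ maps the corresponding eigenvector to a multiple of itself up to $O(T^{-\infty})$, with constants depending only on the gap and on the derivatives of the family.

Thus $\phi_\pm$ is mapped to $c_\pm\phi_\pm+O(n^{-\infty})$, with $|c_\pm|=1$ and $c_\pm$ continuous in $b$. By Lemma \ref{pulse}, $c_\pm=e^{\mp\im b}+O(1/T)$. So $c_+=-c_-$ for some $b$ near $\pi/2$, and the transfer is complete up to a phase and $O(n^{-\infty})$. Since $\int\lambda\le2$, the Dyson series shows that the solution is $O(n^{-\infty})$ at distance $n/10$ from the mode $n$. We can therefore multiply the symbol by $\chi_0(\xi/n)$. Performing these steps one after the other for $n\ge n_0\gg1$, we reach the mode $n$ at a time $\asymp n^{\kappa_1}$.

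\emph{Case $\kappa_1<1$.} For $t\ge t_0\gg1$ put $N=t^{1/\kappa_1}$, $\lambda=\dot N^{1/2}$, $a=-\dot\lambda/(8\lambda)$ and $y=x_1-2\int^tN$. On the real line,
\[
\psi=\lambda^{1/4}\exp\Big(-\frac{\lambda y^2}2+\im ay^2+\im Ny+\im\int^t(N^2-\lambda)\Big)
\]
solves exactly the equation with potential $-\dot Ny+(\lambda^2-\dot a-4a^2)y^2$. Multiply $\psi$ and the potential by a cutoff supported in $|y|<\pi$ and equal to $1$ near $0$, and periodize. Then multiply the symbol by $\chi_0(\xi/N(t))$. Since $\lambda^2\asymp N^{1-\kappa_1}$, the errors are $O(N^{-\infty})$, and so is the Fourier mass at distance $N/10$ from the mode $N$. Each time derivative of the symbol costs at most a factor $N$. It remains to switch the symbol on smoothly before $t_0$. \qed

\subsection{Proof of Theorem \ref{th2}(ii)}

To a large height $N$ we now associate
\[
L=N^{1/\gamma_*}\,,\qquad K=c_0L^\alpha\,,\qquad R=NK^{1-d}\,,\qquad T=e^L\,.
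\]
Since $\gamma_*\ge d\alpha$, we have $R/K\ge c_0^{-d}$. The small constant $c_0$ is fixed in the next lemma.

\begin{lemma}\label{path}
There is an infinite path in $\Lambda$, starting at an arbitrarily large height $\xi_d$, with the following properties. Its points of height $N$ satisfy $\xi_j=RK^{j-1}+O(K)$ for all $j$. The height changes by $O(1)$ at each step, never falls more than $O(1)$ below an earlier value, and exceeds $N$ after $O(N^2)$ steps. Two consecutive points are, in some order, $\xi$ and $\xi+k$ with $k\notin\R\bb_1$ and
\begin{equation}\label{link}
K\le k_1\,,\qquad|k|\le CK\,,\qquad0\le|\xi+k|^2-|\xi|^2\le CR\,.
\end{equation}
\end{lemma}
\begin{proof}
In the region $\frac12\le\xi_j/(RK^{j-1})\le2$, $1\le j\le d$, adding $\bb_j$ increases $|\xi|^2$ by an amount $\asymp RK^{j-1}$. Call \emph{hop} a displacement of size $O(K)$ which changes $|\xi|^2$ by $O(R)$. Thus $\pm\bb_1$ is a hop. For $j\ge2$ we turn $\pm\bb_j$ into a hop by adding successively suitable multiples, of size $O(K)$, of $\bb_{j-1},\dots,\bb_1$. Undoing these additions by induction on $j$, we join $\xi$ to $\xi\pm\bb_j$ by $O(K^{j-1})$ hops which stay within $O(K)$ of $\xi$. In this way we follow the curve $N\mapsto(RK^{j-1})_{j\le d}$, which has bounded slope.

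Next we replace a hop from $\xi$ to $\xi'$ by two steps through $\eta=\xi-M\bb_2+b\,\bb_1$. Here $M$ is a large fixed integer, and $b$ is the least positive integer with $|\eta|\ge\max\{|\xi|,|\xi'|\}$. Then $b\asymp MK$, so that both $\eta-\xi$ and $\eta-\xi'$ satisfy \eqref{link}. They are not parallel to $\bb_1$, since otherwise they would change $|\xi|^2$ by at least $RK$. All constants depend only on $\Lambda$, so for small $c_0$ we never leave the above region.
\end{proof}

There are two cases.
\begin{enumerate}
\item[(a)] $\gamma_*=\beta+(d-1)\alpha$. Then $R=O(L^\beta)$.
\item[(b)] $\gamma_*>\beta+(d-1)\alpha$. Then $N^m\asymp R^2K^{-1/2}$ and $K=o(R)$.
\end{enumerate}
In case (a) an oscillation in time can supply the energy difference in \eqref{link}. In case (b) we cancel this difference by shifting the levels, as follows.

Fix a large integer $J$ and consider the analytic symbol of order $m$
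\[
w(\xi)=\big(1+\xi_d^{2J}+(\xi_1^2+\dots+\xi_{d-1}^2)^J\big)^{m/(2J)}\,.
\]
If $m=1$ take instead $w=\xi_d$. For $0\le q\le1$ and $0\le a\le a_*$, with $a_*$ a constant, put
\[
H_a=|D-q\bb_1|^2+a\Op(w\cos x_1)\,.
\]
Up to a constant, this is $-\Delta+a\Op(w\cos(x_1-2qt))$ in the moving frame. Given $\xi,k$ as in \eqref{link}, $H_a$ preserves the lines $\Lambda_p=\xi+pk+\Z\bb_1$. We need only $-1\le p\le2$. On $\Lambda_p$ the quantity $\zeta_2^2+\dots+\zeta_d^2$ is constant, and we write each eigenvalue as this constant plus $\mu^2$.

Define $\Theta(s)$ near $s=0$ by $\frac1{2\pi}\int_0^{2\pi}\sqrt{\Theta(s)-s\cos\theta}\,d\theta=1$. It is even and analytic, and $\Theta(s)=1+s^2/8+O(s^4)$. Put
\[
\cE(\zeta)=|\zeta-q\bb_1|^2+Z(\zeta_1-q,\zeta_d)\,,\qquad Z(n,\zeta_d)=n^2\big(\Theta(a\zeta_d^m/n^2)-1\big)\,.
\]

\begin{lemma}\label{wkb}
In case (b), every eigenvalue of $H_a$ on $\Lambda_p$ with $R/2\le\mu\le2R$ equals $\cE(\zeta)+o(1)$ for some $\zeta\in\Lambda_p$ with $|\zeta_1|\asymp R$.

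Fix $\delta>0$, let $\zeta\in\{\xi,\xi+k\}$, and assume $\dist(2(\zeta_1-q),\Z)\ge\delta$. Then on the line of $\zeta$ there is exactly one eigenvalue $\cE(\zeta)+o(1)$. It is simple, with gap at least $1$. If this assumption holds at both points, the normalized eigenvectors satisfy $|\langle e^{\im k'\cdot x}\phi_\xi,\phi_{\xi+k}\rangle|\ge cK^{-1/2}$ for some $k'\in k+\Z\bb_1$ with $|k'|\le CK$.
\end{lemma}
\begin{proof}
Write a normalized eigenvector as $u(\theta)=\sum u_ne^{\im n\theta}$, where $n=\zeta_1-q$ runs over $n_0+\Z$. For $|n|\ge10R$ the eigenvalue equation gives $|u_n|\le\frac1{10}(|u_{n-1}|+|u_{n+1}|)$, so $u_n$ decays geometrically there. On $\Lambda_p$ we have $|w-\zeta_d^m|\le CN^m(K^{-1}+|n|/N)^{2J}$. Hence, for $J$ large,
\[
u''+P^2u=o(1)\ \text{ in }L^2(0,2\pi)\,,\qquad P=(\mu^2-b\cos\theta)^{1/2}\,,\quad b=a\zeta_d^m=o(R^2)\,.
\]
Let $S=\int_0^\theta P$ and $u_\pm=(\mu/P)^{1/2}e^{\pm\im S}$. Then $u_\pm''+P^2u_\pm=o(1)$. So the Wronskians $W_\pm=u'u_\mp-uu_\mp'$ are constant on $[0,2\pi]$ up to $o(1)$. With $s=S(2\pi)/(2\pi)$ we also have
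\[
2\im\mu u=W_+u_+-W_-u_-\,,\qquad W_\pm(2\pi)=e^{2\pi\im(n_0\mp s)}W_\pm(0)\,.
\]
One of the Wronskians has modulus at least $cR$, so $s=|n|+o(1/R)$ for some $n\in n_0+\Z$. Since $\mu^2=s^2\Theta(b/s^2)$, the first claim follows.

If $\dist(2n_0,\Z)\ge\delta$, the other Wronskian is $o(1)$. Then $u=e^{\pm\im S}+o(1)$ uniformly, up to a phase, where $\pm$ is the sign of $n$. So there is at most one eigenvector for each $n$, and the values of $\cE$ for different $n$ are $c\delta R$ apart. Existence follows by continuity from $a=0$.

In the formula for $u$ we may compute $S$ with $s=|n|$ exactly. For the two eigenvectors $u_0,u_1$ we get $u_1\bar u_0=e^{\im(S_1-S_0)}+o(1)$, with $|S_1'-S_0'|\le CK$. So a fixed fraction of the $L^2$ mass of $u_1\bar u_0$ lies on frequencies $O(K)$, and Parseval's identity gives the last claim.
\end{proof}

\begin{lemma}\label{transfer}
For each step of the path there is, on $[0,3T]$, a perturbation
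\begin{equation}\label{pert}
a(t)\Op\big(w\cos(x_1-2qt)\big)+2\lambda(t)\cos(k'\cdot x-\omega't)
\end{equation}
with $0\le q\le1$, $|k'|\le CL^\alpha$ and $|\omega'|\le CL^\beta$. The envelopes are smooth and compactly supported, and
\[
|a|\le C\,,\qquad|\lambda|\le CK^{1/2}/T\,,\qquad\|a''\|_{L^1}+\|\lambda''\|_{L^1}\le C/T\,.
\]
There is also an approximate solution joining the two plane waves, up to phases, with error at most $N^C/T$ in $L^1_tL^2_x$. It is supported at heights $N+O(1)$ and bounded by $N^C$ in $H^2$.
\end{lemma}
\begin{proof}
Consider case (b). For $|n|\asymp R$ and $\zeta_d\asymp N$ we have
\[
|\partial_n^i\partial_{\zeta_d}^lZ|\le C_{i,l}R^{2-i}N^{-l}K^{-1}\,,\qquad\partial_nZ=-\frac{a^2\zeta_d^{2m}}{4n^3}(1+o(1))\,.
\]
Since $k_1\ge K$, the term $Z$ lowers $\cE(\xi+k)-\cE(\xi)$ by at least $ca^2R$. By \eqref{link}, if $a_*$ is large, there is $\bar a\in[0,a_*]$ for which this difference vanishes at $q=0$. It is then $O(K)$ for all $q\in[0,1]$.

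We choose $q$ so as to avoid further resonances. For $\zeta=\xi+pk+j\bb_1$, with $p\in\{-1,2\}$ and $|\zeta_1|\asymp R$, put
\[
\Xi_{p,j}(q)=\cE(\zeta)-\cE(\xi)-p\big(\cE(\xi+k)-\cE(\xi)\big)\,.
\]
The bounds on $Z$ give $\Xi_{p,0}=2|k|^2+O(K)$ and $\partial_q\Xi_{p,j}=-2j+O(|j|/K+K/R)$. Increasing $|\zeta_1|$ by $1$ increases $\Xi_{p,j}$ by an amount $\asymp R$. So only $O(1)$ values of $j$, all nonzero, can give $|\Xi_{p,j}(q)|\le1$ for some $q$. Therefore, outside a set of $q$ of measure $O(\delta)$, all $|\Xi_{p,j}|$ are at least $\delta$ and the assumption of Lemma \ref{wkb} holds at both points. Fix a small $\delta$ and such a $q$.

On $[0,T]$ take $a(t)=\bar a\int_0^{t/T}\varphi$. Let $\phi(t)$ be the normalized eigenvector of $H_{a(t)}$, with real coefficients, issuing from the initial plane wave, and let $e(t)$ be its eigenvalue. By the gap estimate,
\[
e^{-\im\int e}\big(\phi+\im(H_a-e)^{-1}\dot\phi\big)
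\]
solves the equation in the moving frame up to $O(N^C/T^2)$. On $[2T,3T]$ we switch $a$ off in the same way.

On $[T,2T]$ keep $a=\bar a$, and let $e$ and $e+\omega$ be the eigenvalues of $\phi_\xi$ and $\phi_{\xi+k}$. Add $2\lambda(t)\cos(k'\cdot x-\omega t)$ in the moving frame; in the original frame its frequency is $\omega'=\omega+2qk_1'=O(K)$. Multiplying the component on $\Lambda_p$ by $e^{\im(e+p\omega)t}$, we obtain the Hamiltonian $\cK+\lambda Y$, with $Y=2\cos k'\cdot x$ and $\cK=H_{\bar a}-e-p\omega$ on $\Lambda_p$.

Let $\Pi$ be the projection on the span of $\phi_\xi$ and $\phi_{\xi+k}$. On the four lines $\Lambda_{-1},\dots,\Lambda_2$ the rest of the spectrum of $\cK$ is at distance at least $\delta/2$ from $0$. So Lemma \ref{pulse} applies with $\|X\|\le C$. The matrix $\Pi Y\Pi$ is off-diagonal, with entries of modulus $y\ge cK^{-1/2}$. The choice $\lambda=\frac\pi{2yT}\varphi(t/T-1)$ exchanges the two states, up to phases, with total error $O(K/T)$.

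In case (a) take $a=q=0$, $k'=k$ and $\omega'=|\xi+k|^2-|\xi|^2$. Then $\cK e_{\xi+pk}=p(p-1)|k|^2e_{\xi+pk}$, and the same pulse works with $y=1$.
\end{proof}

To conclude, place the perturbations \eqref{pert} on consecutive time intervals $I_i$, following the path. To obtain analyticity in time, convolve each envelope with the standard Gaussian. An envelope $a$ changes by at most $|a''|*G$, where $G$ has Gaussian decay. The height at time $t$ is $O(N_i+\dist(t,I_i))$, so the additional error is again $O(N_i^C/T_i)$. The sum of all errors is less than $1/2$ if the path starts high enough.

The $j$-th derivative of a convolved envelope is bounded by $C^{1+j}j!\,e^{-\dist(t,I_i)}$ times the supremum of the original one. Moreover $e^{-L/2}L^{\beta j+\alpha n}\le C^{j+n}j!^\beta n!^\alpha$. Hence the sum of the perturbations belongs to $S^m_{\alpha,\beta}$. While the approximate solution is at height $N$ we have $t\le e^{2L}$, that is $N\ge c(\log t)^{\gamma_*}$.

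If $m=1$, the perturbation has the form $2A_d(t,x_1)D_d+\Phi_0(t,x)$. This is \eqref{em} with $\mathbf A=(0,\dots,0,A_d)$ and $\Phi=\Phi_0-A_d^2$. \qed

\appendix

\section{Lie transform in Gevrey classes}

Given $\rho$, let $Q_\ell$ be the box $\{|k|\le\ell^\alpha,\ |\tau|\le\ell^\beta,\ |y|\le\ell^\nu/\rho\}$ in the variables dual to $(x,t,\xi)$. Let $\cP_\ell$ be the Banach space of the symbols with $|a|<\infty$ and spectrum in $Q_\ell$. By \eqref{bracket} and Bernstein's inequality, if $a\in\cP_i$ and $b\in\cP_j$, then $\{a,b\}\in\cP_{i+j}$ and
\begin{equation}\label{bern}
|\{a,b\}|\le(i^\alpha j^\nu+i^\nu j^\alpha)\rho^{-1}|a||b|\,.
\end{equation}
The second term is absent if $b$ does not depend on $x$.

\begin{lemma}\label{dec}
One has $a\in\cG_\rho(M)$ if and only if $a=\sum_{\ell\ge1}a^\ell$ with $a^\ell\in\cP_\ell$ and $|a^\ell|\le CMe^{-c\ell}$. If $a$ is real, or independent of $x$, the $a^\ell$ can be chosen with the same property. In particular $\{\cG_\rho(M),\cG_\rho(M')\}\subset\cG_\rho(MM'/\rho)$.
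\end{lemma}
\begin{proof}
The ``if'' part follows from Bernstein's inequality. Conversely, let $\varphi$ be a radial cutoff supported in the unit ball and equal to $1$ near $0$. Let $S_\ell$ be the Fourier multiplier $1_{|k|\le\ell^\alpha}\varphi(\tau/\ell^\beta)\varphi(\rho y/\ell^\nu)$. For $2n>d$ the kernel of $(1-\varphi(y))|y|^{-2n}$ has $L^1$ norm at most $C^n$, so that
\[
\|(1-\varphi(D/\lambda))u\|_\infty\le C^n\lambda^{-2n}\|\Delta^nu\|_\infty\,.
\]
Using this in $t$ and in $\xi$, with $n$ a small multiple of $\ell$, we get $|a-S_\ell a|\le CMe^{-c\ell}$. Take $a^\ell=(S_\ell-S_{\ell-1})a$, with $S_0=0$.
\end{proof}

\begin{lemma}\label{speed}
If $g\in\cG_\rho(M)$ is real and $g_k=0$ for $|k|>K$, then $e^{\im\Op(g)}$ has range $CM+K$.
\end{lemma}
\begin{proof}
Let $G=\Op(g)$, $\phi=\min\{\dist(\cdot,Y),\dist(X,Y)\}$, and $\theta=c_0L/K$ with $c_0$ small. For $|k|\le K$ we have $\theta|k|\le c_0|k|^{1/\alpha}$, so $\|e^{\theta\phi}Ge^{-\theta\phi}-G\|\le C\theta M$. Since $G$ is self-adjoint, it follows that $\|1_Xe^{\im G}1_Y\|\le e^{C\theta M-\theta\dist(X,Y)}$.
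\end{proof}

Let $\cA_sb=e^{\im sg}\#b\#e^{-\im sg}$, the exponentials being taken for the product $\#$. Formula \eqref{weyl} makes sense on every coset $\zeta+\Lambda$; let $\|a\|_{\rm op}$ be the supremum of the operator norms over $t$ and $\zeta$. Then $\sup|a_k|\le\|a\|_{\rm op}\le|a|$, and $\cA_s$ is an isometry for $\|\cdot\|_{\rm op}$ when $g$ is real. Therefore
\begin{equation}\label{duh}
\|b(s)-\cA_sb(0)\|_{\rm op}\le\int_0^s|\partial_{s'}b-\{g,b\}|\,ds'\,.
\end{equation}

\begin{lemma}\label{ego}
Let $\eps=K^{-9/20}$ and $\ell_0=L^{1/20}$. Let $g=\sum_{j\le\ell_0}g^j$, with real $g^j\in\cP_j$ and $|g^j|\le C\eps\rho e^{-cj}$. If $b\in\cG_\rho(M)$, $M\le L^C$ and $0\le s\le1$, then $\cA_sb$ belongs to $\cG_\rho(M)$ up to a negligible operator.
\end{lemma}
\begin{proof}
Fix $\ell\le L$, and put $\ell_1=\min\{\ell,\ell_0\}$ and $n=\lfloor\ell^\alpha\ell_1^{1-\alpha}\rfloor\ge\ell$. Define $b_0=S_\ell b$ and, for $1\le i\le n$,
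\[
\partial_sb_i=\sum_{j\le\min\{i,\ell_0\}}\{g^j,b_{i-j}\}\,,\qquad b_i(0)=0\,.
\]
Each $b_i$ is a sum of iterated brackets of $b_0$ with $g^{j_1},g^{j_2},\dots$, where $j_q\le\ell_1$ and $\sum j_q=i$. Hence $\sum j_q^\alpha\le\ell^\alpha$. Since $\beta,\nu\ge\alpha$, we have $Q_j\subset(j/\ell)^\alpha Q_\ell$ for $j\le\ell$. So $b_i$ has spectrum in $2Q_\ell\subset Q_{2\ell}$.

Let $\Sigma(s)=\sum_{i\le n}e^{c_0i}|b_i(s)|$, with $c_0$ small. By \eqref{bern} and Gronwall's lemma, $\Sigma\le CMe^{C\eps\ell^\nu}$. Moreover $\eps\ell^\nu\le2\eps K^{1/10}n=o(n)$. The sum $b^{(\ell)}=\sum_{i\le n}b_i$ solves $\partial_sb=\{g,b\}$ up to $\sum_{i\le n<i+j}\{g^j,b_i\}$, which has norm at most $Cne^{-c_0n}\Sigma$. By \eqref{duh},
\[
\|b^{(\ell)}(s)-\cA_sb\|_{\rm op}\le CMe^{-c\ell}\,.
\]
On $\cP_{2\ell}$ one has $|a|\le C\ell^{\alpha d}\|a\|_{\rm op}$. So the differences $b^{(\ell)}-b^{(\ell-1)}$ decay as required in Lemma \ref{dec}, and $b^{(L)}\in\cG_\rho(M)$.
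\end{proof}

\section{Proof of Theorems \ref{nf1} and \ref{nf2}}\label{a.nf}

\begin{proof}[Proof of Theorem \ref{nf1}]
Write $\cG=\cG_{\rho_*}$ and note that $\eps=E/(W\rho_*)$. For $0<|k|\le K_0$ put $d_k(\xi)=h_0(\xi+k/2)-h_0(\xi-k/2)$. Then $d_k-2k\cdot\xi_0\in\cG(W)$. For $A$ large it follows that $|d_k|\ge W$, and so $1/d_k\in\cG(1/W)$, uniformly in $k$.

Consider a symbol $h_0+z+f$, where $z\in\cG(E)$ is independent of $x$, and $f\in\cG(M)$ has zero average, with $M\le E$. Put
\[
\tilde g=\sum_{0<|k|\le K_0}\frac{f_k}{\im d_k}e^{\im k\cdot x}\in\cG(M/W)\,,\qquad g=\sum_{j\le\ell_0}\tilde g^j\,.
\]
Since $\{\tilde g,h_0\}_k=-\im d_k\tilde g_k$, the symbol $\varrho=f+\{g,h_0\}$ comes only from the two truncations. Hence $\varrho\in\cG(L^Ce^{-c\ell_0}M)$. By \eqref{conj}, $e^{\im\Op(g)}$ conjugates $h_0+z+f$ to
\[
h_0+z+\int_0^1\cA_sb_s\,ds\,,\qquad b_s=\varrho-\partial_tg+\{g,z\}+s\{g,f\}\in\cG(\eps M)\,.
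\]
By Lemma \ref{ego}, $\cA_sb_s-b_s=\int_0^s\cA_{s'}\{g,b_s\}ds'$ belongs to $\cG(\eps^2M)$ up to a negligible operator. So the new perturbation is in $\cG(\eps M)$. Since $\partial_t\tilde g$ and $\{\tilde g,z\}$ have zero average, its average is $\frac12\{\tilde g,f\}_0+\cG(\eps^2M)$. We add this average to $z$.

We perform this step four times, starting from $z=v^\flat_0$ and $f=v^\flat-v^\flat_0$. By Lemma \ref{speed} the total range is at most $CE/W+4K\le R_0$. We arrive at $H^1=\Op(h_0+z+f)$ with
\[
f\in\cG(\eps^4E)\subset\cG(K^{-1/4}\rho_0^2)\,,
\]
\[
z=v^\flat_0+\frac12\sum_{0<|k|\le K_0}\big[q_k(\xi-k/2)-q_k(\xi+k/2)\big]+\cG(\eps^2E)\,,\qquad q_k=|v^\flat_k|^2/d_k\,.
\]

We claim that $\nabla_\xi z$ satisfies the estimates of $\cG(\rho_0)$ on $B(\xi_0,25\rho_*)$. The first term of $z$ contributes $E/N$, which is at most $\rho_0$ because $d\ge2$. The last term contributes $\eps^2E/\rho_*\le\rho_0$. The gradient of the $k$-th bracket is an average of $-(k\cdot\nabla)\nabla q_k$ over points where $d_k=2k\cdot\xi$. There each of the two derivatives costs at most $C|k|/W$. Thanks to the decay of $v^\flat_k$ in $k$, the sum contributes
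\[
E^2/W^3=\rho_0\,.
\]
This proves the claim. Therefore $H^1$ is standard at $(\eta,\rho)$, with
\[
h=\chi\Big(\frac{\xi-\eta}\rho\Big)\big(|\xi-\eta|^2+z(t,\xi)-z(t,\eta)\big)\in\cG_\rho(\rho^2)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nf2}]
Consider the Banach space of the sequences $a=(a^1,\dots,a^L)$ of real symbols $a^\ell\in\cP_\ell$, with the norm and the truncated bracket
\[
\|a\|=\sum_{\ell\le L}\ell^\nu e^{c_0\ell}|a^\ell|\,,\qquad(\ad_ab)^\ell=\sum_{i+j=\ell}\{a^i,b^j\}\,.
\]
By Lemma \ref{dec}, $h$ and $f$ are the sums of such sequences up to negligible terms. We denote these sequences by the same letters. For $c_0$ small we have $\|f\|\le M:=CK^{-1/4}\rho^2$ and $\sum\ell^{2\nu}e^{c_0\ell}|h^\ell|\le C\rho^2$. From \eqref{bern},
\begin{equation}\label{tame}
\|\ad_ab\|\le2L^\nu\rho^{-1}\|a\|\|b\|\,,\qquad\|\ad_ah\|\le CK\rho\|a\|\,.
\end{equation}

Let $\Pi$ be the projection on the modes $k\notin F$, and let $\cD=\partial_t+2\xi_0\cdot\partial_x$. For these modes $|2k\cdot\xi_0|\ge(A-2)K\rho$, while $\partial_t$ has norm at most $L^\beta\le K\rho$. So $\cD$ is invertible on the range of $\Pi$, and $\|\cD^{-1}\|\le((A-3)K\rho)^{-1}$. We look for $g=\cD^{-1}u$, $u=\Pi u$, such that
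\[
z':=e^{\ad_g}(h+f)-\int_0^1e^{s\ad_g}u\,ds
\]
satisfies $\Pi z'=0$. Since $\Pi h=0$, this equation reads
\[
u=\Pi f+\Pi\Big[(e^{\ad_g}-1)f+\int_0^1e^{s\ad_g}\ad_gh\,ds-\int_0^1(e^{s\ad_g}-1)u\,ds\Big]\,.
\]
By \eqref{tame}, $\|\ad_g\|\le CK^{-1/5}\|u\|/M$ and $\|\ad_gh\|\le C\|u\|/A$. On the ball $\|u\|\le2M$ the square bracket therefore has Lipschitz constant at most $C/A+CK^{-1/5}\le\frac12$, and it vanishes at $u=0$. The contraction principle gives a solution.

Write $\bar a=\sum_\ell a^\ell$. Then $\bar g\in\cG_\rho(K^{-5/4}\rho)$, so $e^{\im\Op(\bar g)}$ has range $\rho/2$ by Lemma \ref{speed} and \eqref{param}. For every sequence $b$,
\[
\big|\{\bar g,\bar b\}-\overline{\ad_gb}\big|\le2\sum_{i+j>L}|g^i||b^j|\le2e^{-c_0L}\|g\|\|b\|\,.
\]
By \eqref{duh}, $\cA_s\bar b-\overline{e^{s\ad_g}b}$ is negligible for $b=h+f$ and for $b=u$, where $\cA_s$ is generated by $\bar g$. By \eqref{conj} the conjugated Hamiltonian has symbol
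\[
\lambda(t)+2\xi_0\cdot\xi+\cA_1(\bar h+\bar f)-\int_0^1\cA_s\cD\bar g\,ds
\]
up to a negligible operator. It thus differs negligibly from $\Op(z)$, with $z=\lambda(t)+2\xi_0\cdot\xi+\overline{z'}$.
\end{proof}

\end{document}
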